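\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The planar algebra of diagonal subfactors via the Cayley graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{diagonal subfactor, G-kernel, group cocycle, graph planar algebra}

\begin{abstract}
Finitely many automorphisms of a II$_1$ factor determine a diagonal
subfactor, a group $G$ and a 3-cocycle $\omega$ of $G$. Bisch, Das and
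Ghosh described the planar algebra of this subfactor by a state sum
whose weights are products of values of $\omega$. We give a short proof
of their theorem. One formula turns the elements of the higher relative
commutants into functions on the loops of a Cayley graph, where tangles
act without weights. The cocycle only records how these functions change
under translation, and the state sum is obtained by evaluating at the
identity of $G$.
\end{abstract}

\maketitle

\section{Introduction}

The higher relative commutants of an extremal subfactor of finite index
(\cite{J1}) carry an action of planar tangles (\cite{J2}). For a given
subfactor it is usually much easier to list these algebras than to say
how an arbitrary tangle acts on them. Diagonal subfactors form one of the
families for which a complete answer is known (\cite{BDG}), and our aim
is to reach that answer by a short route.

Let $N$ be a II$_1$ factor and $(\alpha_i)_{i\in I}$ a finite family of
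automorphisms of $N$. The {\it diagonal subfactor} is the inclusion
\[
N\ni y\longmapsto \sum_{i\in I}E_{i,i}\otimes\alpha_i(y)\in M=M_I\otimes N .
\]
The classes $g_i$ of the $\alpha_i$ generate a subgroup $G$ of $\Out N$,
and lifting $G$ to $\Aut N$ produces a 3-cocycle $\omega$. The Jones
tower and the principal graphs of $N\subset M$ go back to Bisch and Popa
(\cite{Bi}, \cite{P}), and for trivial $\omega$ the planar algebra is
Example 2.7 of \cite{J2}. For general $\omega$, Bisch, Das and Ghosh
constructed a planar algebra $P^{\langle g_i:i\in I\rangle,\omega}$ from an
explicit state sum and proved that it is the planar algebra of
$N\subset M$ (\cite[Section 3 and Theorem 4.5]{BDG}).

Most of their proof is spent on the weights. They check invariance under
four moves on auxiliary curves, and they obtain compatibility with
composition and with the involution by decomposing tangles into
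elementary ones and proving identities for products of values of
$\omega$. Four lemmas on products of unitaries then give the comparison
with the subfactor.

These calculations can be avoided. The basis vectors of \cite{BDG} are
loops at the identity in a Cayley graph $\Gamma$ of $G$, and we let the
base point vary. To an element $x$ of a higher relative commutant we
attach the function
\[
\Phi(x)(p,q)=v(p)\,\alpha_t(x_{p,q})\,v(q)^*
\]
of two paths $p,q$ from an {\it arbitrary} even vertex to a common end
point $t$. Here $x_{p,q}\in N$ is a matrix entry of $x$, and $v(p)$ is a
product of unitaries, one for each step of $p$. This function is scalar
valued, and one sees, without mentioning $\omega$, that $\Phi$ carries the
action of tangles to the unweighted action on functions of loops. The
cocycle enters only when a path is translated, and the identities needed
for this are checked on a single edge.

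Several ingredients come from earlier work. For paths starting at the
identity, the unitaries $v(p)$ are those of \cite{BDG}, where the
interpretation of the basis by loops is also pointed out. The planar
algebra of a bipartite graph is due to Jones (\cite{J3}). Closest to our
Section 3 is the work of Burstein (\cite{Bu}), who treats infinite graphs
and takes fixed points under automorphisms built from graph symmetries
and unitaries on edges. The description of the diagonal planar algebra
without cocycle by translation invariant functions is known from there
(see also \cite{Br}), and our twisted translations are automorphisms of
his type. Gupta (\cite{Gu}) described subgroup subfactors by fixed points
in a similar spirit. General theorems embed a subfactor planar algebra in
the planar algebra of its principal graph (Jones and Penneys \cite{JP},
Morrison and Walker, see \cite{L}), but the image would still have to be
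determined. One could also start from the category of $G$-graded vector
spaces with associator $\omega$ (see \cite{BDGR}) and use \cite{Gh} and
\cite{DGG}. That requires the graphical calculus of pivotal
2-categories, its comparison with Jones' construction, and then a
computation of the weights.

None of these results is used below. The proof of the main theorem
quotes only standard facts on which \cite{BDG} relies as well: Jones'
description of the planar algebra of a subfactor, a generating set of
tangles, and the tower of a diagonal subfactor.

The paper is organized as follows. Section 2 fixes conventions and states
the two facts about planar algebras. In Section 3 we recall the state sum
and show, for every normalized 3-cocycle, that it defines a $*$-planar
algebra. Section 4 contains the main theorem (Theorem \ref{main}). It
ends with a short proof of the converse, \cite[Theorem 4.8]{BDG}.

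\section{A short review of cocycles and planar algebras}

Let $G$ be a group with identity $e$. A {\it 3-cocycle} is a function
$\omega:G^3\to\T$ with
\begin{equation}\label{cocycle}
\omega(g,h,s)\,\omega(g,hs,k)\,\omega(h,s,k)=\omega(gh,s,k)\,\omega(g,h,sk)
\end{equation}
for all $g,h,s,k\in G$. It is {\it normalized} if it equals $1$ as soon
as one argument is $e$.

Tangles are shaded, and discs have colors $0_+,0_-,1,2,\dots$. We write
$0$ for $0_+$. A tangle has an external disc $D_0$ and internal discs
$D_1,\dots,D_b$, where $b\ge0$. Each disc has a point $*$ on its
boundary, which lies next to an unshaded region unless the color is
$0_-$. Boundaries are read clockwise from $*$.

\begin{theorem}[{\cite[Theorem 4.2.1]{J2}}]\label{jones}
Let $N\subset M$ be an extremal subfactor of finite index $d^2$, with
tower $N=M_{-1}\subset M=M_0\subset M_1\subset\cdots$ and Jones
projections $e_n\in M_n$. The spaces $P^{sf}_n=N'\cap M_{n-1}$ and
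$P^{sf}_{0_\pm}=\C$ form a $*$-planar algebra whose units, products,
involutions and inclusions are those of the tower. The Jones projection
tangles give $de_n$. The right and left conditional expectation tangles
act on $P^{sf}_n$, $n\ge1$, as $d\,\E_{M_{n-2}}$ and
$d\,\E_{M'\cap M_{n-1}}$, where $\E$ denotes the trace preserving
conditional expectation.
\end{theorem}

\begin{theorem}[\cite{KS}, see also \cite{J2}]\label{gen}
All tangles are generated under composition by the empty tangles of
colors $0_\pm$ together with the multiplication, inclusion, Jones
projection, and right and left conditional expectation tangles.
\end{theorem}

The list includes the inclusion tangle from color $0_-$ to color $1$ and
the expectation tangle from color $1$ to color $0_-$. The second followed
by the first is the left conditional expectation tangle of color $1$.

\section{An abstract planar algebra and the Cayley graph}

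Let $G$ be generated by a finite family $(g_i)_{i\in I}$, repetitions
allowed. Put $d=|I|$, and let $\omega$ be a normalized 3-cocycle. We
begin with the definition of $P=P^{\langle g_i:i\in I\rangle,\omega}$
from \cite{BDG}.

\subsection*{The vector spaces}
For $\ul{k}\in I^m$ put
$\alt(\ul{k})=g_{k_1}^{-1}g_{k_2}\cdots g_{k_m}^{(-1)^m}$. The space $P_n$
has as a basis the words $\ul{k}\in I^{2n}$ with $\alt(\ul{k})=e$, and
$P_{0_\pm}$ is spanned by the empty word. The involution is the conjugate
linear map that reverses words.

\subsection*{The state sum}
For $g\in G$ and a basis word $\ul{k}$ put
\begin{equation}\label{weight}
\lambda_g(\ul{k})=
\prod_{m\text{ odd}}\ol{\omega}\big(g,\alt(k_1,\dots,k_m),g_{k_m}\big)
\prod_{m\text{ even}}\omega\big(g,\alt(k_1,\dots,k_{m-1}),g_{k_m}\big).
\end{equation}
A {\it state} $\sigma$ on a tangle $T$ labels the strings by elements of
$I$ so that the word $\sigma|_{\partial D_c}$ read around each internal
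disc satisfies $\alt(\sigma|_{\partial D_c})=e$. Let $X$ be $D_0$ with
the interiors of the internal discs removed. For a curve $\gamma$ in $X$
transversal to the strings, let $h_\sigma(\gamma)\in G$ be the ordered
product with one factor for each crossing. A string labelled $i$
contributes $g_i^{-1}$ when $\gamma$ enters its shaded side and $g_i$ when
$\gamma$ enters its unshaded side.

Choose such curves $\gamma_c$ from the $*$ of $D_0$ to the $*$ of $D_c$.
The coefficient of $\ul{k}^0$ in $Z_T(\ul{k}^1,\dots,\ul{k}^b)$ is
defined to be
\begin{equation}\label{statesum}
\sum_{\sigma}\ \prod_{c=1}^b\lambda_{h_\sigma(\gamma_c)}(\ul{k}^c),
\end{equation}
where $\sigma$ runs over the states with $\sigma|_{\partial D_c}=\ul{k}^c$
for $0\le c\le b$. If $\gamma_c$ starts in an unshaded region and crosses
the word $\ul{j}$, then $h_\sigma(\gamma_c)=\alt(\ul{j})$, so the factors
are the numbers $\lambda_{\ul{j}}(\ul{k}^c)$ of \cite{BDG}. We do not yet
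know that \eqref{statesum} is independent of the curves or compatible
with composition.

\subsection*{The Cayley graph}
The vertices of $\Gamma$ are two copies of $G$, called even and odd. For
$s\in G$ and $i\in I$ there is an edge $(s,i)$, with label $i$, from the
odd vertex $s$ to the even vertex $sg_i$. A {\it step} is an edge
traversed in either direction, and the letters $\ep,\eta,\zeta$ denote
steps. We write $pq$ for concatenation of paths, $\wt{p}$ for the reverse
of $p$, and $gp$ for its left translate by $g\in G$.

Every vertex meets exactly one edge of each label. A path is therefore
determined by its first vertex and its word of labels. Thus the basis
words of $P$ are the loops at the even vertex $e$, and we identify the
two. In color $0_-$ we use the odd vertex $e$ instead.

Call a group valued function $F$ on paths {\it multiplicative} if
$F(pq)=F(p)F(q)$ and $F(\wt{p})=F(p)^{-1}$. Such a function is determined
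by its values on the edges, and these may be chosen freely. If $F$ is
multiplicative and $c$ is a function from the vertices to the same group,
then $p\mapsto c(s)^{-1}F(p)c(t)$, for $p$ running from $s$ to $t$, is
multiplicative too.

For $g\in G$ let $\lambda_g$ be the multiplicative function with
\[
\lambda_g(s,i)=\omega(g,s,g_i).
\]
On loops at $e$ this is exactly \eqref{weight}, and $\lambda_e=1$. For a
path $p$ from $s$ to $t$ we have
\[
\lambda_g(hp)\,\lambda_h(p)=\omega(g,h,s)^{-1}\,\lambda_{gh}(p)\,\omega(g,h,t),
\]
since both sides are multiplicative and agree on edges by
\eqref{cocycle}. In particular,
\begin{equation}\label{action}
\lambda_{gh}(\ell)=\lambda_g(h\ell)\,\lambda_h(\ell)
\qquad\text{for every loop }\ell .
\end{equation}

\subsection*{Action of tangles on functions of loops}
The following is the graph planar algebra of \cite{J3}, \cite{Bu} with all
weights equal to $1$. Let $Q_n$ be the space of complex functions on the
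loops of length $2n$ based at even vertices, and $Q_{0_-}$ the space of
functions on the odd vertices. Put $f^*(\ell)=\ol{f(\wt{\ell})}$.

A {\it configuration} $\tau$ on $T$ assigns even vertices to the unshaded
regions, odd vertices to the shaded regions, and to each string an edge
joining the vertices on its two sides. Reading $\tau$ around $D_c$ gives a
loop $\partial_c\tau$. Set
\begin{equation}\label{graphsum}
Z^Q_T(f_1,\dots,f_b)(\ell)=\sum_{\tau:\ \partial_0\tau=\ell}\ \prod_{c=1}^b f_c(\partial_c\tau).
\end{equation}
The sum is finite, because $\tau$ is determined by one vertex and the
labels of its edges. It depends only on the isotopy class of $T$. A
configuration on a composite of two tangles is a pair of configurations
that give the same loop on the common circle, so \eqref{graphsum}
respects composition. Reflecting $T$ reverses all the loops
$\partial_c\tau$. Hence $Q$ is a $*$-planar algebra.

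Let $Q^\omega\subset Q$ consist of the functions satisfying
\begin{equation}\label{equiv}
f(g\ell)=\lambda_g(\ell)\,f(\ell)\qquad\text{for all }g\in G\text{ and all loops }\ell .
\end{equation}

\begin{lemma}\label{sub}
$Q^\omega$ is a $*$-planar subalgebra of $Q$. The restriction map
$\rho(f)=\sum_{\ul{k}}f(\ul{k})\,\ul{k}$, where $\ul{k}$ runs over the
loops at $e$, is a $*$-preserving linear bijection from $Q^\omega$ to $P$
in each color.
\end{lemma}

\noindent{\bf Proof:} Let $\tau$ be a configuration. Traverse
$\partial D_0$ clockwise and the other circles anticlockwise, so that $X$
is always on the right. The two ends of a string that is not closed are
then crossed in opposite directions, and their contributions to
$\lambda_g$ cancel. Thus
\[
\lambda_g(\partial_0\tau)=\prod_{c=1}^b\lambda_g(\partial_c\tau).
\]
Substituting $g\tau$ for $\tau$ in \eqref{graphsum} now shows that $Z^Q_T$
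preserves \eqref{equiv}. So does the involution, since
$\lambda_g(\wt{\ell})=\ol{\lambda_g(\ell)}$.

Every loop is uniquely of the form $g\ul{k}$ with $\ul{k}$ a loop at $e$.
Arbitrary values $f(\ul{k})$ therefore extend to all loops by
$f(g\ul{k})=\lambda_g(\ul{k})f(\ul{k})$. This extension satisfies
\eqref{equiv} by \eqref{action}, and it is the only one that does. So
$\rho$ is bijective, and it clearly preserves $*$. \qed

\begin{theorem}\label{abstract}
The state sum \eqref{statesum} does not depend on the curves $\gamma_c$.
It makes $P$ a $*$-planar algebra, and $\rho:Q^\omega\to P$ is an
isomorphism of $*$-planar algebras.
\end{theorem}

\noindent{\bf Proof:} Consider the configurations on $T$ that have the
vertex $e$ at the $*$ of $D_0$. The edge labels of such a configuration
form a state $\sigma$, and a curve $\gamma$ starting at this $*$ ends in a
region with vertex $h_\sigma(\gamma)$.

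Every state arises in this way from exactly one configuration. To see
this, we need only show that $h_\sigma(\gamma)$ depends just on the end
point of $\gamma$. A generic homotopy in $X$ with fixed end points inserts
or deletes pairs of consecutive opposite crossings of one string, so it
does not change $h_\sigma$. Moreover $\pi_1(X)$ is generated by curves
that go to some $D_c$, once around it, and back. On such a curve
$h_\sigma$ is a conjugate of $\alt(\sigma|_{\partial D_c})=e$.

Now take $f_c=\rho^{-1}(\ul{k}^c)$ and $\ell=\ul{k}^0$ in
\eqref{graphsum}. If $\tau$ corresponds to $\sigma$, then $\partial_c\tau$
is the translate of the loop $\sigma|_{\partial D_c}$ by
$h_\sigma(\gamma_c)$. So $f_c(\partial_c\tau)$ equals
$\lambda_{h_\sigma(\gamma_c)}(\ul{k}^c)$ if
$\sigma|_{\partial D_c}=\ul{k}^c$, and $0$ otherwise. Hence
\eqref{statesum} equals \eqref{graphsum} for every choice of curves. That
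is, $Z_T$ is $Z^Q_T$ transported by $\rho$, and Lemma \ref{sub} gives all
the assertions. \qed

\medskip
We record how the tangles of Theorem \ref{gen} act on $Q$. Write
$f(p,q)=f(p\wt{q})$, where $p,q$ have the same length and the same two end
points. Then $f^*(p,q)=\ol{f(q,p)}$, and \eqref{graphsum} gives
\begin{equation}\label{list}
\begin{aligned}
&\text{unit:}&& 1(p,q)=\delta_{p,q},\\
&\text{multiplication:}&& (ff')(p,q)=\textstyle\sum_r f(p,r)f'(r,q),\\
&\text{inclusion:}&& (\iota f)(p\ep,q\eta)=\delta_{\ep,\eta}\,f(p,q),\\
&\text{right expectation:}&& (Rf)(p,q)=\textstyle\sum_\ep f(p\ep,q\ep),\\
&\text{left expectation:}&& (Lf)(\ep p,\eta q)=\delta_{\ep,\eta}\textstyle\sum_\zeta f(\zeta p,\zeta q).
\end{aligned}
\end{equation}
Each sum runs over the paths or steps for which its terms are defined. A
Jones projection tangle gives the indicator function of the pairs
$(r\ep\wt{\ep},\,r\eta\wt{\eta})$.

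\section{The planar algebra of a diagonal subfactor}

Let $N\subset M=M_I\otimes N$ be the diagonal subfactor of
$(\alpha_i)_{i\in I}$, and let $G\subset\Out N$ be generated by the
classes $g_i=[\alpha_i]$. Choose a lift $g\mapsto\alpha_g\in\Aut N$ with
$\alpha_e=\mathrm{id}$. Changing the $\alpha_i$ by inner automorphisms
conjugates the subfactor by a diagonal unitary, so we may assume
$\alpha_i=\alpha_{g_i}$. Choose unitaries $u(g,h)\in N$, equal to $1$ if
$g$ or $h$ is $e$, with
\begin{equation}\label{defu}
\alpha_g\alpha_h=\Ad u(g,h)\circ\alpha_{gh}.
\end{equation}
The normalized 3-cocycle associated to $G$ is defined by
\begin{equation}\label{defomega}
u(g,h)\,u(gh,k)=\omega(g,h,k)\,\alpha_g(u(h,k))\,u(g,hk).
\end{equation}

\subsection*{The tower}
The subfactor is extremal of index $d^2$, and its tower has the following
standard form (\cite{Bi}, \cite{P}). The factor
$M_{n-1}=M_{I^n}\otimes N$ consists of the matrices
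$(x_{\ul{i},\ul{j}})_{\ul{i},\ul{j}\in I^n}$ over $N$. The inclusion
$\iota:M_{n-1}\to M_n$, the expectation from $M_n$ onto $M_{n-1}$ and the
Jones projections are given by
\begin{align}
\iota(x)_{\ul{i}k,\,\ul{j}l}&=\delta_{k,l}\,\alpha_k^{(-1)^n}(x_{\ul{i},\ul{j}}),\label{inc}\\
d\,\E_{M_{n-1}}(x)_{\ul{i},\ul{j}}&=\sum_{k\in I}\alpha_k^{(-1)^{n+1}}(x_{\ul{i}k,\,\ul{j}k}),\label{right}\\
d\,e_n&=\sum_{\ul{k}\in I^{n-1},\ i,j\in I}E_{\ul{k}ii,\,\ul{k}jj}\otimes1 .\label{proj}
\end{align}

For $n\ge1$ and $x\in N'\cap M_{n-1}$ we also have
\begin{equation}\label{left}
d\,\E_{M'\cap M_{n-1}}(x)_{k\ul{i},\,l\ul{j}}=\delta_{k,l}\sum_{m\in I}x_{m\ul{i},\,m\ul{j}} .
\end{equation}
Indeed, by \eqref{inc}, $M=M_I\otimes N$ is embedded in
$M_I\otimes(M_{I^{n-1}}\otimes N)$ by a map of the form
$\mathrm{id}\otimes\pi$. The $m$-th diagonal block $x_m$ of $x$ commutes
with $\pi(\alpha_m(N))=\pi(N)$. So $d^{-1}\sum_m1\otimes x_m$, which is
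the expectation of $x$ onto the commutant of $M_I\otimes1$, already
commutes with $M$.

\subsection*{Transport along paths}
Let $\theta$ and $v$ be the multiplicative functions on the paths of
$\Gamma$, with values in $\Aut N$ and in the unitary group of $N$, given
on edges by
\[
\theta_{(s,i)}=\alpha_i,\qquad v(s,i)=u(s,g_i).
\]
For every path $p$ from $s$ to $t$,
\begin{align}
\Ad v(p)&=\alpha_s\,\theta_p\,\alpha_t^{-1},\label{v1}\\
v(gp)&=\lambda_g(p)\,u(g,s)^*\,\alpha_g(v(p))\,u(g,t).\label{v2}
\end{align}
Both sides of each identity are multiplicative in $p$, and on an edge the
identities are the definitions \eqref{defu} and \eqref{defomega}.

For two paths $p,q$ from $s$ to $t$ and $a\in N$, put
\[
[p,a,q]=v(p)\,\alpha_t(a)\,v(q)^* .
\]
The map $a\mapsto[p,a,q]$ is a linear bijection of $N$, and
\begin{gather}
[p,a,r]\,[r,a',q]=[p,aa',q],\qquad [p,a,q]^*=[q,a^*,p],\qquad [p,1,p]=1,\label{b1}\\
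[\ep p,a,\ep q]=v(\ep)\,[p,a,q]\,v(\ep)^*,\label{b2}\\
[p\ep,a,q\ep]=[p,\theta_\ep(a),q],\label{b3}\\
[gp,a,gq]=\lambda_g(p\wt{q})\;u(g,s)^*\,\alpha_g([p,a,q])\,u(g,s).\label{b4}
\end{gather}
The first two lines are immediate. The third is \eqref{v1} for the step
$\ep$. For the fourth, insert \eqref{v2} for $p$ and $q$ and use
$\Ad u(g,t)\circ\alpha_{gt}=\alpha_g\alpha_t$.

If $x\in M_{n-1}$ and $p,q$ are paths of length $n$ starting at an even
vertex, we write $x_{p,q}$ for the entry of $x$ indexed by their words of
labels. A further step $\ep$ with label $k$ has
$\theta_\ep=\alpha_k^{(-1)^{n+1}}$. So the automorphisms in \eqref{inc}
and \eqref{right} are $\theta_\ep^{-1}$ and $\theta_\ep$ respectively.

\begin{lemma}\label{commutant}
Fix an even vertex $s$. An element $x\in M_{n-1}$ commutes with $N$ if and
only if, for all paths $p,q$ of length $n$ starting at $s$,
\begin{itemize}
\item[(i)] $x_{p,q}=0$ when $p$ and $q$ end at different vertices, and
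\item[(ii)] $[p,x_{p,q},q]\in\C$ when they end at the same vertex.
\end{itemize}
\end{lemma}

\noindent{\bf Proof:} By \eqref{inc}, $y\in N$ is the diagonal matrix with
entries $\theta_p^{-1}(y)$. So $x$ commutes with $N$ if and only if each
entry $a=x_{p,q}$ satisfies
\[
\theta_p^{-1}(y)\,a=a\,\theta_q^{-1}(y)\qquad\text{for all }y\in N .
\]
For a solution $a$, both $a^*a$ and $aa^*$ are central. A nonzero solution
is thus a multiple of a unitary, and $\theta_p=\theta_q$ in $\Out N$. By
\eqref{v1} this forces $p$ and $q$ to end at the same vertex.

Suppose both end at $t$, and apply $[p,\,\cdot\,,q]$ to the equation. By
\eqref{v1} we have
$[p,\theta_p^{-1}(y),p]=\alpha_s(y)=[q,\theta_q^{-1}(y),q]$. By \eqref{b1}
the equation therefore says that $[p,a,q]$ commutes with
$\alpha_s(N)=N$, that is, that it is a scalar. \qed

\begin{theorem}[{\cite[Theorem 4.5]{BDG}}]\label{main}
Let $N$ be any II$_1$ factor and $(\alpha_i)_{i\in I}$ a finite family in
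$\Aut N$. Let $g_i=[\alpha_i]\in\Out N$, and let $\omega$ be the cocycle
\eqref{defomega} of $G=\langle g_i:i\in I\rangle$. Then the planar algebra
$P^{sf}$ of the diagonal subfactor and
$P^{\langle g_i:i\in I\rangle,\omega}$ are isomorphic $*$-planar algebras.
\end{theorem}

\noindent{\bf Proof:} By Lemma \ref{commutant}, applied at every even
vertex, the formula
\[
\Phi(x)(p,q)=[p,x_{p,q},q]
\]
defines a linear map $\Phi:N'\cap M_{n-1}\to Q_n$. In color $0_-$, let
$\Phi$ send scalars to constant functions. By Theorem \ref{abstract} it
suffices to show that $\Phi$ is an isomorphism onto $Q^\omega$. For the
action of tangles we compare with \eqref{list}.

\medskip
\noindent(a) {\it $\Phi$ is a bijection onto $Q^\omega$}: Translation does
not change labels, so $x_{gp,gq}=x_{p,q}$. Since $[p,x_{p,q},q]$ is a
scalar, \eqref{b4} says that $\Phi(x)$ satisfies \eqref{equiv}. By Lemma
\ref{commutant} with $s=e$, the values of $\Phi(x)$ on the loops at $e$
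determine $x$ and can be prescribed freely. So $\rho\circ\Phi$ is
bijective, and hence so is $\Phi$.

\medskip
\noindent(b) {\it Units, products and involution}: These are preserved by
\eqref{b1}. For products, note that in
$(xx')_{p,q}=\sum_r x_{p,r}x'_{r,q}$ only the paths $r$ with the same end
points as $p$ contribute, by Lemma \ref{commutant}(i).

\medskip
\noindent(c) {\it Jones projections}: By \eqref{proj}, the entries of
$de_n$ are $1$ at the pairs $(r\ep\wt{\ep},r\eta\wt{\eta})$ and $0$
elsewhere. Since $v(r\ep\wt{\ep})=v(r)=v(r\eta\wt{\eta})$, the function
$\Phi(de_n)$ is the indicator function of these pairs.

\medskip
\noindent(d) {\it Inclusion and right expectation}: Distinct steps
$\ep,\eta$ into one vertex have distinct labels, so
$\Phi(\iota x)(p\ep,q\eta)=0$ unless $\ep=\eta$. By \eqref{inc},
\eqref{right} and \eqref{b3}, for $x\in P^{sf}_n$ and $x'\in P^{sf}_{n+1}$,
\begin{align*}
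\Phi(\iota x)(p\ep,q\ep)&=[p\ep,\theta_\ep^{-1}(x_{p,q}),q\ep]=\Phi(x)(p,q),\\
\Phi(d\,\E_{M_{n-1}}x')(p,q)&=\sum_\ep\,[p,\theta_\ep(x'_{p\ep,q\ep}),q]
=\sum_\ep\Phi(x')(p\ep,q\ep).
\end{align*}

\medskip
\noindent(e) {\it Left expectation}: Let $x\in P^{sf}_n$ and
$z=d\,\E_{M'\cap M_{n-1}}(x)$. By \eqref{left},
$\Phi(z)(\ep p,\eta q)=0$ unless $\ep=\eta$, and
\[
\Phi(z)(\ep p,\ep q)=\sum_\zeta\,[\ep p,x_{\zeta p,\zeta q},\ep q].
\]
By \eqref{b2}, the term indexed by $\zeta$ is unitarily conjugate to
$[\zeta p,x_{\zeta p,\zeta q},\zeta q]=\Phi(x)(\zeta p,\zeta q)$. The
latter is a scalar, so the two are equal. Hence $\Phi(z)=L\Phi(x)$.

\medskip
In color $0_-$ both spaces are spanned by the unit, so the empty,
multiplication and inclusion tangles are preserved there. This inclusion
is injective, so (e) with $n=1$ covers the expectation from color $1$ to
color $0_-$. Theorem \ref{gen} completes the proof. \qed

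\begin{corollary}[{\cite[Corollary 4.6]{BDG}}]
For every group $G$ with a finite generating family $(g_i)_{i\in I}$ and
every normalized 3-cocycle $\omega$, the planar algebra
$P^{\langle g_i:i\in I\rangle,\omega}$ is that of a hyperfinite subfactor.
\end{corollary}

\noindent{\bf Proof:} By \cite{J0}, $G$ embeds in the outer automorphism
group of the hyperfinite II$_1$ factor so that the cocycle
\eqref{defomega} is cohomologous to $\omega$. Multiplying $u$ by a
suitable normalized scalar 2-cochain makes it equal to $\omega$. Now apply
Theorem \ref{main}. \qed

\medskip
The converse also follows quickly.

\begin{theorem}[{\cite[Theorem 4.8]{BDG}}]
Let $N\subset M$ be an extremal subfactor of finite index with planar
algebra $P^{\langle g_i:i\in I\rangle,\omega}$, and let $i_0\in I$. Then
$N\subset M$ is isomorphic to the diagonal subfactor of a family
$(\alpha_i)_{i\in I}$ in $\Aut N$ for which
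$[\alpha_i]\mapsto g_{i_0}^{-1}g_i$ extends to an isomorphism from
$\langle[\alpha_i]:i\in I\rangle\subset\Out N$ onto
$\langle g_{i_0}^{-1}g_i:i\in I\rangle\subset G$.
\end{theorem}

\noindent{\bf Proof:} A closed string has value $d$ in \eqref{graphsum},
so $[M:N]=d^2$. Let $z_i\in N'\cap M$ correspond to the word $(i,i)$. In
$Q^\omega_1$ it is the indicator function of the loops $\ep\wt{\ep}$ with
$\ep$ labelled $i$. By \eqref{list}, the $z_i$ are projections of trace
$1/d$ with sum $1$. The local index formula (\cite{J1}) and extremality
give $[z_iMz_i:Nz_i]=[M:N]\tr(z_i)^2=1$.

Extend the $z_i$ to matrix units $z_{i,j}\in M$ with $z_{i,i}=z_i$. Since
$z_iMz_i=Nz_i$, the equation
$\alpha_i(y)z_{i_0}=z_{i_0,i}\,y\,z_{i,i_0}$ defines automorphisms
$\alpha_i$ of $N$, with $\alpha_{i_0}=\mathrm{id}$. The matrix units
identify $N\subset M$ with the diagonal subfactor of this family, and
$z_i$ with $E_{i,i}\otimes1$. Theorem \ref{main} now gives an isomorphism
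\[
P^{\langle g_i:i\in I\rangle,\omega}\cong
P^{\langle[\alpha_i]:i\in I\rangle,\omega'}
\]
for some cocycle $\omega'$. By the formula for $\Phi$, it sends each word
$(i,i)$ to $(i,i)$.

Given $\ul{k}\in I^{2n}$, take the identity tangle of color $n$ and place
the 1-box $(k_m,k_m)$ on its $m$-th string for each $m$. By
\eqref{graphsum}, the resulting operator multiplies a function by the
indicator function of the loops labelled $\ul{k}$. It is therefore nonzero
on $Q^\omega_n$ exactly when $\alt(\ul{k})=e$. The isomorphism intertwines
these operators, so the same alternating words are trivial for $(g_i)$ and
for $([\alpha_i])$. Every word in the elements $g_{i_0}^{-1}g_i$ and their
inverses is an alternating word. Hence these elements satisfy the same
relations as the $[\alpha_{i_0}]^{-1}[\alpha_i]=[\alpha_i]$. \qed

\begin{thebibliography}{BDGR}

\bibitem[Bi]{Bi} D. Bisch, {\it Entropy of groups and subfactors},
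J. Funct. Anal. {\bf 103} (1992), 190--208.

\bibitem[BDG]{BDG} D. Bisch, P. Das and S. K. Ghosh, {\it The planar algebra
of diagonal subfactors}, arXiv:0811.1084.

\bibitem[BDGR]{BDGR} D. Bisch, P. Das, S. K. Ghosh and N. Rakshit,
{\it Tube algebra of group-type subfactors}, arXiv:1701.00097.

\bibitem[Br]{Br} A. Brothier, {\it On fixed point planar algebras},
arXiv:1603.01205.

\bibitem[Bu]{Bu} R. D. Burstein, {\it Automorphisms of the bipartite graph
planar algebra}, arXiv:1003.2676.

\bibitem[DGG]{DGG} P. Das, S. K. Ghosh and V. P. Gupta, {\it Perturbations of
planar algebras}, arXiv:1009.0186.

\bibitem[Gh]{Gh} S. K. Ghosh, {\it Planar algebras: a category theoretic
point of view}, arXiv:0810.4186.

\bibitem[Gu]{Gu} V. P. Gupta, {\it Planar algebra of the subgroup-subfactor},
arXiv:0806.1791.

\bibitem[J0]{J0} V. F. R. Jones, {\it An invariant for group actions}, in
Alg\`ebres d'op\'erateurs, Lecture Notes in Math. {\bf 725}, Springer, 1979,
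237--253.

\bibitem[J1]{J1} V. F. R. Jones, {\it Index for subfactors}, Invent. Math.
{\bf 72} (1983), 1--25.

\bibitem[J2]{J2} V. F. R. Jones, {\it Planar algebras, I},
arXiv:math/9909027.

\bibitem[J3]{J3} V. F. R. Jones, {\it The planar algebra of a bipartite
graph}, in Knots in Hellas '98, Ser. Knots Everything {\bf 24}, World
Scientific, 2000, 94--117.

\bibitem[JP]{JP} V. F. R. Jones and D. Penneys, {\it The embedding theorem
for finite depth subfactor planar algebras}, Quantum Topol. {\bf 2} (2011),
301--337.

\bibitem[KS]{KS} V. Kodiyalam and V. S. Sunder, {\it On Jones' planar
algebras}, J. Knot Theory Ramifications {\bf 13} (2004), 219--247.

\bibitem[L]{L} J. Lim, {\it On the graph planar algebra embedding theorem of
Morrison and Walker}, arXiv:2612.19996.

\bibitem[P]{P} S. Popa, {\it Classification of amenable subfactors of type
II}, Acta Math. {\bf 172} (1994), 163--255.

\end{thebibliography}

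\end{document}
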